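\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Residual correlations and topology: Locating the influential nodes from signals of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For noise-driven coupled maps, sandpiles and integrate-and-fire neurons on any network of $N$ nodes, we prove a quantitative relation between degrees and a correlation of forecast residuals. The local dynamics may be unknown, the coupling strong and the signals nonstationary. The relation locates any fraction of the best connected nodes without error from $O(k^{2}\ln N)$ time steps, where $k$ is the smallest degree in that fraction, and this length is optimal. On scale-free networks, any record much longer than $\ln N$ gives an efficiency tending to one for every fraction, down to the single largest hub.
\end{abstract}

\maketitle

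The links of a neuronal or financial network are usually hidden, while the activity of its nodes can be recorded. One then asks which nodes have the largest degrees, and how long one must watch to find them. Yang \textit{et al.} \cite{yang} approached the first question through the matrix $\widetilde{C}$ of absolute cross-correlations. In simulations of coupled maps, sandpiles and neurons, larger degrees tended to go with larger components of its principal eigenvector, and they proposed to rank the nodes by these components. That rule carries no guarantee.

Recent work has made the connection precise in several settings. Ref.~\cite{ren} relates long-time correlations to the Laplacian by linearization, Refs.~\cite{eroglu} obtain degrees and links of weakly coupled chaotic maps from a mean-field reduction, and Ref.~\cite{santos} proves long-time consistency for a class of nonlinear couplings. Rankings and hubs can be inferred from independent samples of linear or Gaussian models \cite{rs,gomez}. For a single trajectory, finite-data bounds are known for sparse linear systems \cite{bento} and for sparse, mixing additive models \cite{zhou}. A time of order $\ln N$ is necessary and sufficient for weakly coupled Hawkes networks of bounded in-degree \cite{hawkes}. In epidemics, hubs are easier to find than links, provided that a bounded number of them stand far above all other nodes \cite{super}. Scores built on plain pairwise dependence, however, eventually mistake indirect paths for links \cite{malizia}.

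In this paper we replace $\widetilde{C}$ by a correlation matrix $G$ of forecast residuals, and prove that $G_{ij}$ equals the coupling from $j$ to $i$, times a factor depending only on $j$, up to a small explicit error. This gives the degrees themselves, a locating method of efficiency one, and a data length that no method can improve by more than a constant factor. To our knowledge, it is the first such result for unknown nonlinear dynamics without weak coupling, mixing, a bound on the degrees or a gap between hubs and other nodes. Two tools are borrowed. The forecasts use exponentiated gradients \cite{kw}, in the manner of multiplicative-weight learning of graphical models \cite{km}. The cancellation of errors in a product of residuals is the idea behind double machine learning and the generalized covariance measure \cite{gcm}, which has also been used to test single hypotheses in time series \cite{tgcm}.

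We first fix the dynamics. Let $A$ be the adjacency matrix of a simple undirected network with degrees $k_{i}\geq 1$. Put $W_{ij}=\varepsilon A_{ij}/k_{i}$, with $0<\varepsilon _{0}\leq \varepsilon \leq 1$. The signals obey
\begin{equation}
\begin{split}
x_{i}^{t+1}&=\mu _{i}^{t+1}+\xi _{i}^{t+1},\\
\mu _{i}^{t+1}&=g_{i}(x_{i}^{t})+\sum_{j}W_{ij}h_{j}(x_{j}^{t}).
\end{split}
\label{dyn}
\end{equation}
The state at $t=-1$ is arbitrary, and $x^{0},\dots ,x^{L+1}$ are recorded. We make three assumptions.

(i) For each $g_{i}$ and $h_{i}$, the supremum of the modulus plus the total variation is at most $B$. Jumps are allowed. In particular, $|\mu _{i}^{t}|\leq 2B$.

(ii) The noise terms are independent of each other and of the initial state. Their law may depend on the node but not on time. It has zero mean and a density at most $\rho $, and $\mathbb{E}e^{u\xi }\leq e^{\sigma ^{2}u^{2}/2}$ for all real $u$.

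(iii) The noise reaches the output: $\mathrm{Var}\,h_{j}(\mu +\xi _{j})\geq v>0$ for every value $\mu $ that $\mu _{j}^{t}$ can take.

The observer knows only the bounds $B,\sigma ,\rho ,v,\varepsilon _{0}$. The letter $c$ denotes positive constants that depend only on these bounds and may change from line to line. For a failure probability $\delta \leq 1/2$ and $L\geq 2$, set
\begin{equation*}
\Lambda =\ln (NL/\delta ),\qquad \omega =\sqrt{\Lambda /L}.
\end{equation*}

The matrix $G$ is built as follows. Let $\theta _{s}(x)$ be $1$ for $x\geq s$ and $0$ otherwise, where $s$ runs over the grid of multiples of $L^{-1/2}$ in $[-\sqrt{L},\sqrt{L}]$. For $i\neq j$ we forecast node $i$ without looking at node $j$. Let $\phi $ run over the functions $\pm 2B$ and $\pm 2B\theta _{s}(x_{l})$ with $l\neq j$. For $0\leq t\leq L$, define the forecast, the residual and the weights by
\begin{equation}
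\begin{split}
\hat{\mu}_{i|j}^{t+1}&=\sum_{\phi }p_{\phi }^{t}\,\phi (x^{t}),\qquad
r_{i|j}^{t+1}=x_{i}^{t+1}-\hat{\mu}_{i|j}^{t+1},\\
p_{\phi }^{t}&=Z_{t}^{-1}\exp \Big[\omega \sum_{u=0}^{t-1}r_{i|j}^{u+1}\phi (x^{u})\Big],
\end{split}
\label{eg}
\end{equation}
where $Z_{t}$ normalizes the weights. The same rule with no node omitted gives the forecast $\hat{\mu}_{j}^{t}$ and the residual $r_{j}^{t}$ of node $j$. Replacing the present residual by the next one produces a surrogate signal $\tilde{x}_{j}^{t}=x_{j}^{t}-r_{j}^{t}+r_{j}^{t+1}$, and we define
\begin{equation}
G_{ij}=\max_{s}\Big|\frac{1}{L}\sum_{t=1}^{L}r_{i|j}^{t+1}\big[\theta _{s}(x_{j}^{t})-\theta _{s}(\tilde{x}_{j}^{t})\big]\Big|.
\label{G}
\end{equation}
The whole matrix costs $O(N^{3}L^{2})$ operations.

Our basic result is the following relation. \textit{There is a constant $\omega _{0}\in (0,1]$ such that, if $\omega \leq \omega _{0}$, then with probability at least $1-\delta $, for all $i\neq j$,}
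\begin{equation}
\Big|G_{ij}-\varepsilon \gamma _{j}\frac{A_{ij}}{k_{i}}\Big|\leq c\Big(\omega +\sqrt{\omega }\,\frac{A_{ij}}{k_{i}}\Big).
\label{rel}
\end{equation}
\textit{The factors $\gamma _{j}$ depend on the trajectory but not on $i$, and $v/(2B)\leq \gamma _{j}\leq B$.}

We prove this in three steps. Write $\mathbb{E}_{t}$ and $\mathrm{Cov}_{t}$ for averages conditional on the history up to time $t$. Fluctuations are controlled by the sub-Gaussian Azuma inequality. Consider a sum of at most $L+1$ martingale differences, each bounded in modulus by $c(1+|\xi |)$, where $\xi $ is a noise term of the newest time step. Its modulus is at most $cL\omega $, except with probability $e^{-q\Lambda }$, and $q$ can be made any fixed number by enlarging $c$. Likewise $\sum_{t}(\xi _{i}^{t})^{2}\leq cL$, except with probability $e^{-qL}\leq e^{-q\Lambda }$. We use $O(N^{2}L)$ such bounds, so all of them hold together with probability at least $1-\delta $.

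First, the unknown functions are nearly staircases. Let $\bar{h}(x)$ be the value of $h$ at the largest grid point not exceeding $x$, or at the lowest grid point if there is none. By (i), $\bar{h}$ is a linear combination of $1$ and the $\theta _{s}$ whose coefficients have absolute sum at most $B$. Given the past, $x_{l}^{t}$ falls in any one grid cell with probability at most $\rho L^{-1/2}$. It falls outside the range of the grid with probability at most $(4B^{2}+\sigma ^{2})/L$. Summing the variation of $h_{l}$ over the cells gives
\begin{equation}
\mathbb{E}_{t-1}\big|h_{l}(x_{l}^{t})-\bar{h}_{l}(x_{l}^{t})\big|\leq cL^{-1/2}\leq c\omega ,
\label{stair}
\end{equation}
and the same holds for $g_{l}$.

Second, the forecast errors $e=\mu -\hat{\mu}$, which are at most $4B$ in modulus, satisfy
\begin{equation}
\begin{split}
\sum_{t=0}^{L}(e_{i|j}^{t+1})^{2}&\leq cL(W_{ij}^{2}+\omega ),\\
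\sum_{t=0}^{L}(e_{j}^{t+1})^{2}&\leq cL\omega .
\end{split}
\label{err}
\end{equation}
To see this, drop the node indices. The function $\psi =\bar{g}_{i}(x_{i})+\sum_{l\neq j}W_{il}\bar{h}_{l}(x_{l})$ is a convex combination of the $\phi $, because $\sum_{l}W_{il}\leq 1$. Hence $\ln Z_{L+1}\geq \omega \sum_{t}r^{t+1}\psi (x^{t})$. On the other hand $\ln Z_{0}\leq c\Lambda $, and Hoeffding's lemma gives
\begin{equation*}
\ln (Z_{t+1}/Z_{t})\leq \omega r^{t+1}\hat{\mu}^{t+1}+2B^{2}\omega ^{2}(r^{t+1})^{2}.
\end{equation*}
Put $b^{t+1}=\mu ^{t+1}-\psi (x^{t})$, so that $\psi -\hat{\mu}=e-b$ and $r=e+\xi $. Since $\sum r^{2}\leq cL$ and $\Lambda =L\omega ^{2}$, these inequalities combine to
\begin{equation*}
\sum (e+\xi )(e-b)\leq \frac{c\Lambda }{\omega }+2B^{2}\omega \sum r^{2}\leq cL\omega .
\end{equation*}
Here $\sum \xi (e-b)$ is a martingale sum, and $e(e-b)\geq (e^{2}-b^{2})/2$. Thus $\sum e^{2}\leq \sum b^{2}+cL\omega $. Finally, $b^{t+1}$ is $W_{ij}h_{j}(x_{j}^{t})$ plus a rounding error of modulus at most $4B$. By Eq.~(\ref{stair}) and the Azuma inequality, the squares of the rounding errors sum to at most $cL\omega $. This proves the first line of Eq.~(\ref{err}). The second follows in the same way, with no omitted term.

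Third, we average the summand of Eq.~(\ref{G}). Let $Q_{j}(y)$ be the probability that $\xi _{j}\geq y$. We have
\begin{equation*}
\tilde{x}_{j}^{t}=\mu _{j}^{t}-e_{j}^{t}+e_{j}^{t+1}+\xi _{j}^{t+1}.
\end{equation*}
The errors $e^{t+1}$ are determined at time $t$, and $\xi _{i}^{t+1}$ is centered and independent of $\xi _{j}^{t+1}$. Applying $\mathbb{E}_{t}$ to the summand therefore gives
\begin{equation*}
e_{i|j}^{t+1}\big[\theta _{s}(x_{j}^{t})-Q_{j}(s-\mu _{j}^{t}+e_{j}^{t}-e_{j}^{t+1})\big].
\end{equation*}
As $Q_{j}$ has Lipschitz constant $\rho $, this differs from
\begin{equation*}
X^{t}=e_{i|j}^{t+1}\big[\theta _{s}(x_{j}^{t})-Q_{j}(s-\mu _{j}^{t})\big]
\end{equation*}
by at most $\rho |e_{i|j}^{t+1}|(|e_{j}^{t}|+|e_{j}^{t+1}|)$. By Eq.~(\ref{err}) and the Cauchy--Schwarz inequality, the time average of this difference is at most $c(\omega +W_{ij}\sqrt{\omega })$.

The bracket in $X^{t}$ has zero mean given the history up to $t-1$. Moreover, $e_{i|j}^{t+1}-W_{ij}h_{j}(x_{j}^{t})$ depends only on that history and on the $x_{l}^{t}$ with $l\neq j$, since the forecast never reads node $j$. It is thus conditionally independent of $x_{j}^{t}$, and
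\begin{equation*}
\mathbb{E}_{t-1}X^{t}=W_{ij}\,\mathrm{Cov}_{t-1}\big(h_{j}(x_{j}^{t}),\theta _{s}(x_{j}^{t})\big).
\end{equation*}
Each of the two conditional averages changes the time average by at most $c\omega $, by the Azuma inequality. Taking the maximum over $s$ yields Eq.~(\ref{rel}), with
\begin{equation*}
\gamma _{j}=\max_{s}\Big|\frac{1}{L}\sum_{t=1}^{L}\mathrm{Cov}_{t-1}\big(h_{j}(x_{j}^{t}),\theta _{s}(x_{j}^{t})\big)\Big|.
\end{equation*}
Clearly $\gamma _{j}\leq B$. Expanding $\bar{h}_{j}$ in steps shows that the time average of $\mathrm{Cov}_{t-1}(h_{j},\bar{h}_{j})$ is at most $B\gamma _{j}$. By (iii) and Eq.~(\ref{stair}), it is at least $v-c\omega $. Hence $\gamma _{j}\geq v/(2B)$ for small $\omega _{0}$, and the proof is complete.

The forecasts themselves are guaranteed only to accuracy $\sqrt{\omega }$. Resolving a coupling $1/k$ at that accuracy would take $k^{4}\ln N$ steps, the same fourth power as in Ref.~\cite{km}. For an unlinked pair only a product of two forecast errors enters $G_{ij}$, and this lowers the power to two. We now check the assumptions for the three types of dynamics considered in Ref.~\cite{yang}.

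\textit{Coupled logistic maps.} Take $h_{i}=F$ and $g_{i}=(1-\varepsilon )F$, with $F(x)=\max (1-ax^{2},-1)$, $0<a\leq 2$, and a common noise law. Then (i) holds with $B=5$, and $|\mu |\leq 1$. If the noise is bounded by $\sigma _{0}$ with $a(1+\sigma _{0})^{2}\leq 2$, the cutoff at $-1$ never acts on the recorded states. For $a=1.9$ this allows any amplitude $0<\sigma _{0}\leq 0.025$. For such noise, and also for Gaussian noise, $\mathrm{Var}\,F(\mu +\xi )$ is positive and continuous on $[-1,1]$, which gives (iii). The relation (\ref{rel}) thus holds at every coupling strength, whether or not the noiseless maps would synchronize.

The eigenvector rule can fail for these maps even with infinite data. Take a star with $N\geq 3$, Gaussian noise and $\varepsilon =1$. The drift is bounded, so the chain is uniformly ergodic. Starting from a fixed state, the hub and the leaves at equal times depend on disjoint sets of noise terms, and so they are independent in the stationary state. Two leaves share the input $F(x_{\mathrm{hub}})$ and have a correlation $\varrho >0$. The largest eigenvalue of $\widetilde{C}$ is then $1+(N-2)\varrho $. It is simple, and its eigenvector vanishes at the hub and is positive on the leaves. The hub is ranked last, and by continuity this persists for $\varepsilon $ near $1$.

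\textit{Sandpiles.} Let node $i$ topple at load $k_{i}$, as in Ref.~\cite{goh}, and let $x_{i}$ be its load in units of this threshold. All unstable nodes topple in parallel, and a fraction $1-\varepsilon $ of the moved sand is lost. This is Eq.~(\ref{dyn}) with $h_{i}=\theta _{1}$ and $g_{i}(x)=x-\theta _{1}(x)$, where we cut off the retained load $g_{i}$ to $[0,1]$ and drive the pile by Gaussian noise. Then $B=4$. The toppling probability stays away from $0$ and $1$ because $\mu $ is bounded, so (iii) holds.

\textit{Integrate-and-fire neurons.} In discrete time \cite{cessac}, take $h_{i}=\theta _{1}$ and $g_{i}(x)=I_{0}+\kappa \max (x,0)[1-\theta _{1}(x)]$. Here $x_{i}$ is the potential, $I_{0}$ the driving current and $\kappa \in [0,1]$ the leak factor. With Gaussian noise, (i) holds with $B=|I_{0}|+3$, and (iii) holds as for the sandpile.

The relation leads to a method for locating the influential nodes. Put $\alpha =\varepsilon _{0}v/(4B)$ and $\beta =2B\geq \alpha $. After decreasing $\omega _{0}$, Eq.~(\ref{rel}) gives
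\begin{equation}
\alpha \frac{A_{ij}}{k_{i}}-\tau \leq G_{ij}\leq \beta \frac{A_{ij}}{k_{i}}+\tau ,\qquad \tau =c\omega .
\label{two}
\end{equation}
Define the resolution
\begin{equation*}
K=\frac{\alpha ^{2}}{4\beta \tau }=c\sqrt{L/\Lambda }.
\end{equation*}
Join $i$ and $j$ if $\max (G_{ij},G_{ji})>\tau $, and let $d_{i}$ be the number of nodes joined to $i$. Call $i$ resolved if $\max_{j}G_{ij}>3\beta \tau /\alpha $. Set $\hat{k}_{i}=d_{i}$ for resolved nodes and $\hat{k}_{i}=\max (d_{i},K)$ for the others, and rank the nodes by $\hat{k}_{i}$.

Let $k_{i}^{-}$ be the number of neighbors of $i$ whose degree is at most $K$. \textit{With probability at least $1-\delta $, every node satisfies}
\begin{equation}
\max \{\min (k_{i},K),\,k_{i}^{-}\}\leq \hat{k}_{i}\leq k_{i}.
\label{deg}
\end{equation}
Indeed, by Eq.~(\ref{two}) no false link is drawn. Every link with an end of degree at most $K$ is drawn, since $\alpha /K\geq 4\tau $. Thus $k_{i}^{-}\leq d_{i}\leq k_{i}$. If $i$ is resolved, then $\beta /k_{i}>2\beta \tau /\alpha $, so $\alpha /k_{i}>2\tau $ and $d_{i}=k_{i}$. If $i$ is not resolved, then $\alpha /k_{i}\leq 4\beta \tau /\alpha $, so $k_{i}\geq K$. This proves Eq.~(\ref{deg}). Degrees up to $K$ are obtained exactly, and a hub is measured through its effect on its weakly connected neighbors.

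Following Ref.~\cite{yang}, we select the $n=fN$ highest ranked nodes, and define the efficiency $E(f)$ as the fraction of them that are among the $n$ nodes of largest degree. Nodes of equal degree count as interchangeable. Let $k_{(n)}$ be the $n$th largest degree. \textit{On every network, $E(f)=1$ with probability at least $1-\delta $ as soon as}
\begin{equation}
L\geq c\,k_{(n)}^{2}\ln (N/\delta ).
\label{len}
\end{equation}
For a large enough constant, and since $k_{(n)}\leq N$, this condition implies $\omega \leq \omega _{0}$ and $K>k_{(n)}$. By Eq.~(\ref{deg}), nodes with $k_{i}>k_{(n)}$ then have $\hat{k}_{i}>k_{(n)}$, while all others have $\hat{k}_{i}=k_{i}$. The selection is therefore correct.

The largest degree does not enter Eq.~(\ref{len}). Since $k_{(n)}\leq \langle k\rangle /f$, any fixed fraction is located in $O(\ln N)$ steps on every network of bounded mean degree. If all degrees are $O(\ln N)$, as in sparse Erd\H{o}s--R\'{e}nyi graphs without their isolated nodes, then $O(\ln ^{3}N)$ steps give every degree and every link.

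\textit{Scale-free networks.} Here the largest hubs have degrees far above $K$, yet they too are found. \textit{Consider the scale-free (SF) random graph with any exponent $\lambda >2$, or the Barab\'{a}si--Albert (BA) model. Let $\delta =1/N$ and $L/\ln N\rightarrow \infty $, however slowly. Then $E(n/N)\rightarrow 1$ in probability for every sequence $n=n(N)$.} For fixed $n$, this means that the $n$ largest hubs are identified exactly with probability tending to one.

The hypothesis gives $K\rightarrow \infty $. By passing to subsequences, we may assume that $n/N$ stays away from zero or tends to zero. In the first case $k_{(n)}$ is bounded in probability, and Eq.~(\ref{len}) applies. For $n=o(N)$ we use the following observation. Suppose that, for some level $z$,
\begin{equation}
\begin{split}
\#\{i:k_{i}>z\}&\leq n+n^{\prime },\\
\#\{i:k_{i}^{-}>z\}&\geq n-n^{\prime \prime },
\end{split}
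\label{level}
\end{equation}
with $n^{\prime },n^{\prime \prime }\geq 0$. By Eq.~(\ref{deg}), at least $n-n^{\prime \prime }$ selected nodes have $k_{i}>z$, and at most $n^{\prime }$ of these lie outside the true top $n$. Hence $E\geq 1-(n^{\prime }+n^{\prime \prime })/n$. In the next paragraphs $c$ may also depend on the network model.

We take the SF random graph in the form of Ref.~\cite{cl}. Let $w_{i}=w_{0}(N/i)^{\nu }$ with $\nu =1/(\lambda -1)<1$, and $S=\sum_{i}w_{i}$. Pairs are linked independently with probability $\min (1,w_{i}w_{j}/S)$, and isolated nodes are discarded. The share of $S$ carried by nodes with $w_{j}>J$ tends to zero as $J\rightarrow \infty $, uniformly in $N$. For fixed $J$ and large $N$, a node with $w_{j}\leq J$ is linked to $i$ with probability $w_{i}w_{j}/S$. It has more than $K-1$ other neighbors with probability at most $J/(K-1)$. Hence $\mathbb{E}k_{i}^{-}\geq (1-o(1))w_{i}$, while the mean and variance of $k_{i}$ are at most $w_{i}$. So $k_{i}^{-}/w_{i}\rightarrow 1$ in probability, uniformly over $i\leq n$.

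Choose $z=(1-\eta )w_{n}$ with small $\eta >0$. Counting the nodes $i\leq n$ with $k_{i}^{-}\leq z$ gives $\mathbb{E}n^{\prime \prime }=o(n)$. At most $c\eta n$ nodes $i>n$ have $w_{i}>(1-2\eta )w_{n}$. For the others, $y_{i}=w_{i}/z\leq y_{\ast }=(1-2\eta )/(1-\eta )<1$. By the Chernoff bound, the expected number of them with $k_{i}>z$ is at most
\begin{equation*}
\sum_{i}(y_{i}e^{1-y_{i}})^{z}\leq (y_{\ast }e^{1-y_{\ast }})^{z-2/\nu }\sum_{i>n}(ey_{i})^{2/\nu },
\end{equation*}
which is $o(n)$ because $z\rightarrow \infty $. Thus $\mathbb{E}n^{\prime }\leq c\eta n+o(n)$, and $\eta \rightarrow 0$ gives the claim.

In the BA model \cite{ba}, we start from two nodes joined by $m$ links. Each later node sends $m$ links in turn to older nodes, chosen in proportion to their current degrees. Repeated links are merged at the end, and $D_{i}\geq k_{i}$ denotes the degree before merging. While node $j$ is attached, the older nodes have total degree $R=2m(j-2)+O(1)$. Each link multiplies the mean of $D_{i}$ by $1+1/R$, and that of $D_{i}(D_{i}+1)$ by $1+2/R$. So when $j$ arrives, the first two moments of $D_{i}$ are at most $c\sqrt{j/i}$ and $cj/i$.

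Consequently, the mean number of links from $j$ to $i$ is at most $c/\sqrt{ij}$, and the mean number of repeated ones is at most $c/(ij)$. Given these links, the final degree of $j$ has mean at most $c\sqrt{N/j}$. By Markov's inequality and $\min (1,y)\leq \sqrt{y}$, it exceeds $K$ with probability at most $c(N/j)^{1/4}K^{-1/2}$. Summing over $j>i$, and discarding the $m$ links sent by $i$, we obtain
\begin{equation}
\mathbb{E}(D_{i}-k_{i}^{-})\leq c\sqrt{\frac{N}{iK}}+c\Big(1+\ln \frac{N}{i}\Big).
\label{loss}
\end{equation}
This is $o(\sqrt{N/i})$ whenever $i=o(N)$.

To describe $D_{i}$ we use the standard continuous-time embedding \cite{ags}, $D_{i}=Y_{i}(T_{N}-T_{i})$. The $Y_{i}$ are independent unit-rate Yule processes with $m$ founders. Process $i$ starts at time $T_{i}$, where $T_{1}=T_{2}=0$ and $T_{j}$ is the time of the $m(j-2)$th birth overall. The waiting times between births are independent exponentials with the rates $R$ above. Their variances are summable, so $T_{j}-\frac{1}{2}\ln j$ converges almost surely. The martingales $e^{-u}Y_{i}(u)$ converge to independent Gamma variables $\Gamma _{i}$ of shape $m$. Their suprema $Y_{i}^{\ast }$ have finite third moments, by Doob's inequality.

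If $n$ is fixed, note that $D_{i}/\sqrt{N}$ converges to a positive limit proportional to $e^{-T_{i}}\Gamma _{i}$. These limits are distinct, since for $i<j$ the variable $\Gamma _{j}$ has a density and is independent of $\Gamma _{i},T_{i},T_{j}$. Also $D_{i}/\sqrt{N}$ is at most $Y_{i}^{\ast }/\sqrt{i}$ times a finite random factor independent of $i$ and $N$, and $Y_{i}^{\ast }/\sqrt{i}\rightarrow 0$ by the Borel--Cantelli lemma. Place $z/\sqrt{N}$ between the $n$th and $(n+1)$th largest limits. By Eq.~(\ref{loss}), Eq.~(\ref{level}) then holds with $n^{\prime }=n^{\prime \prime }=0$ with probability tending to one.

If $n\rightarrow \infty $, take $z=\sqrt{m(m+1)N/n}$. Nodes $i\leq \eta n$ contribute at most $\eta n$ to either count in Eq.~(\ref{level}). With probability tending to one, all nodes $i>n/\eta $ have $D_{i}\leq 2Y_{i}^{\ast }\sqrt{N/i}$. The mean number of them for which this bound exceeds $z$ is at most $c\sum_{i>n/\eta }(n/i)^{3/2}\leq c\sqrt{\eta }\,n$. For the nodes in between, both $k_{i}\sqrt{i/N}$ and $k_{i}^{-}\sqrt{i/N}$ differ from $\Gamma _{i}$ by an amount that tends to zero in probability, uniformly in $i$. Apply the law of large numbers and let $\eta \rightarrow 0$. Both counts, divided by $n$, converge in probability to
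\begin{equation*}
\int_{0}^{\infty }\Pr \big[\Gamma ^{2}>m(m+1)y\big]dy=\frac{\mathbb{E}\Gamma ^{2}}{m(m+1)}=1.
\end{equation*}
This completes the proof for the BA model.

\textit{Shortest possible record.} We now show that these lengths cannot be reduced, even for an observer who knows $g_{i}$, $h_{i}$ and $\varepsilon $. Let the noise be Gaussian with variance $\sigma ^{2}$, and let the initial state be fixed. Shifting the drift of one node by $\Delta $ for one step costs a relative entropy $\Delta ^{2}/(2\sigma ^{2})$. We use Fano's inequality \cite{ct} in the following form. If $M$ equally likely laws have mean relative entropy at most $H$ with respect to some reference law, then no method identifies the true one with probability above $(H+\ln 2)/\ln M$.

Take any network with $N_{k}\geq k+5$ nodes of degree $k$. Any $k+2$ of them contain an unlinked pair, so they contain $M\geq (N_{k}-k-1)/2$ disjoint unlinked pairs. Link one of these pairs, chosen at random, and let $n$ be the number of nodes whose degree now exceeds $k$. Then $k_{(n)}=k+1$, and attaining $E=1$ means identifying the pair. The new link shifts two drifts, each by at most $2B/(k+1)$. With the original network as the reference, \textit{every method obeys}
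\begin{equation}
\Pr [E=1]\leq \frac{1}{\ln M}\Big[\frac{4B^{2}(L+2)}{\sigma ^{2}k_{(n)}^{2}}+\ln 2\Big].
\label{low1}
\end{equation}
Whenever $N_{k}-k$ is at least a fixed power of $N$, this matches Eq.~(\ref{len}) in both $k_{(n)}$ and $N$.

For sandpiles and neurons, whose outputs $h_{i}$ are $0$ or $1$, even one hub needs a time $\ln N$, however large it is. \textit{On any network with a unique largest hub and randomly permuted labels, every method obeys}
\begin{equation}
\Pr [\text{hub found}]\leq \frac{(L+3)\big(\ln 2+\frac{3}{2\sigma ^{2}}\big)}{\ln N}.
\label{low2}
\end{equation}
To prove this, fix a labeling and call its hub $1$. Exchange the labels $1$ and $u$, with $u$ uniform among the $N$ nodes. It suffices to bound the chance of guessing $u$, since a random labeling stays random after the exchange. Give the observer also the output bits $y^{t}=h_{u}(x_{u}^{t})$ of the true hub.

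As the reference, take the network before the exchange, with the output of node $1$ replaced by independent fair bits $y^{t}$. Each bit costs a relative entropy $\ln 2$. The drifts of nodes $1$ and $u$ differ between the two laws by at most $1$, and that of any other node $l$ by at most $A_{lu}/k_{l}$. The average of $\sum_{l}A_{lu}/k_{l}^{2}$ over $u$ is $N^{-1}\sum_{l}1/k_{l}\leq 1$. Thus $H\leq (L+2)[\ln 2+3/(2\sigma ^{2})]$, and Eq.~(\ref{low2}) follows.

For these dynamics on SF and BA networks, $\ln N$ is therefore the exact scale. The largest hub is found with probability tending to one if $L\gg \ln N$, and to zero if $L\ll \ln N$. Finding all links is much harder. Adding or removing the link between the two largest hubs costs a relative entropy at most $cL/k_{(2)}^{2}$. By Pinsker's inequality, that change is undetectable for $L\ll k_{(2)}^{2}$, which is of order $N$ in the BA model.

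In conclusion, the empirical tendency reported in Ref.~\cite{yang} can be replaced by a proved relation between signal correlations and degrees. It holds on every network, for unknown and strongly coupled nonlinear units, and it locates the influential nodes from a record of optimal length. The result has limits. All states must be recorded, and our sandpile and neuron models are noisy discrete-time versions whose signals are loads and potentials. The noise may be arbitrarily weak, but the constants, which we have not optimized, grow as it vanishes. Some excitation is unavoidable, because for identical noiseless nodes a synchronized orbit solves Eq.~(\ref{dyn}) on every network. Whether deterministic chaos alone can supply this excitation at the same data length remains open.

\end{document}
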